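\documentclass[a4paper,thm-restate,numberwithinsect]{lipics-v2021}

\usepackage{tikz}

\newtheorem{open}{Open Problem}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\problem}[3]{%
  \par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
  \textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3
  \end{minipage}}\par\medskip}

\title{A Short Proof That Multiway Cut Is Hard for Planar Subcubic Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof that Multiway Cut is hard for planar subcubic graphs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Problems, reductions and completeness}
\keywords{multiway cut, vertex cover, planar subcubic graph}

\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
Johnson, Martin, Pandey, Paulusma, Smith and van Leeuwen showed that
unweighted \textsc{Edge Multiway Cut} remains \NP-complete on planar graphs
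of maximum degree~$3$. Their proof goes through a weighted problem, a series
of exchange arguments and a substitution of large hexagonal grids. We give a
one-step reduction from planar \textsc{Vertex Cover} that is verified by
counting. It turns a planar graph with $m$ edges and vertex cover
number~$\tau$ into a planar subcubic graph whose smallest edge multiway cut
has exactly $4m+\tau$ edges. In addition, all our terminals have degree~$2$,
which is best possible. Hardness of the two node versions of the problem
takes one further paragraph each.
\end{abstract}

\section{Introduction}

This paper is about the \textsc{Multiway Cut} problem, which asks for the
cheapest way to separate several given vertices of a graph from one another.
Unless we say otherwise, graphs are simple, undirected and unweighted.

Let $G=(V,E)$ be a graph with a set $T\subseteq V$ of \emph{terminals}.
Suppose that no path joins two distinct terminals once a set $S$ has been
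deleted from~$G$. We call $S$ an \emph{edge multiway cut} for $(G,T)$ if
$S\subseteq E$, and a \emph{node multiway cut} if $S\subseteq V$. In the
second case one may either permit or forbid the deletion of terminals, so
there are three problems to consider.

\problem{Edge Multiway Cut}
{A graph $G=(V,E)$ with terminal set $T$, and an integer $k$.}
{Is some $S\subseteq E$ with $|S|\le k$ an edge multiway cut for $(G,T)$?}

\problem{Node Multiway Cut}
{A graph $G=(V,E)$ with terminal set $T$, and an integer $k$.}
{Is some $S\subseteq V\setminus T$ with $|S|\le k$ a node multiway cut for $(G,T)$?}

\problem{Node Multiway Cut with Deletable Terminals}
{A graph $G=(V,E)$ with terminal set $T$, and an integer $k$.}
{Is some $S\subseteq V$ with $|S|\le k$ a node multiway cut for $(G,T)$?}

\subparagraph*{Our Focus}
Graphs in which no degree exceeds~$3$ are called \emph{subcubic}. Johnson
et al.~\cite{JMPPSL24} proved that all three problems are \NP-complete on
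planar subcubic graphs. Nearly all of their work goes into the edge version,
and so we ask:

\medskip\noindent
\emph{Does the hardness of \textsc{Edge Multiway Cut} on planar subcubic
graphs have a short and direct proof?}

\subparagraph*{Motivation}
One reason to ask is the history of the problem. Dahlhaus
et al.~\cite{DJPSY94} proved \NP-completeness for weighted planar subcubic
graphs and for unweighted planar graphs of maximum degree~$11$. They expected
that a more intricate analysis would bring $11$ down to~$6$. The bound
stood until Johnson et al.~\cite{JMPPSL24} reached~$3$ with new gadgets in
the same style, and theirs is the only proof we know of. It starts from a
form of planar \textsc{3-SAT} with restrictions on occurrences and clause
sizes, and builds a graph with edge weights $1$, $2$, $3$ and~$6$. An optimal
cut is selected by several tie-breaking rules, and its structure is
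determined by exchange arguments, one of which has six cases. Finally,
weights are turned into parallel edges and vertices of high degree into
$1000\times1000$ hexagonal grids, a step justified in the planar dual.

Another reason is that other results rest on this one. In~\cite{JMPPSL24} it
supplies the hardness needed to classify the problems on graph classes
defined by forbidden topological minors, or by finitely many forbidden
subgraphs. It is useful for such a result to have a proof that can be checked
quickly.

\subsection{Our Results}

We reprove the three theorems of~\cite{JMPPSL24}. The first comes with an
extra restriction on the terminals, which have degree~$3$ in the original
construction.

\begin{restatable}{theorem}{edgethm}\label{thm:edge}
On planar subcubic graphs, \textsc{Edge Multiway Cut} is \NP-complete, even
if every terminal has degree~$2$.
\end{restatable}

\begin{restatable}{theorem}{nodethm}\label{thm:node}
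On planar subcubic graphs, \textsc{Node Multiway Cut} is \NP-complete.
\end{restatable}

\begin{restatable}{theorem}{delthm}\label{thm:del}
On planar subcubic graphs, \textsc{Node Multiway Cut with Deletable
Terminals} is \NP-complete.
\end{restatable}

\noindent
The proofs are in Sections~\ref{s:edge}, \ref{s:node} and~\ref{s:del},
respectively. The only hardness result they use is the classical one for
planar \textsc{Vertex Cover}~\cite{GJ77}.

Our contribution is the proof of Theorem~\ref{thm:edge}. Each vertex of a
\textsc{Vertex Cover} instance becomes a cycle through a terminal, with
pendant paths leading to further terminals. The analysis rests on one
observation: separating $r$ terminals in a connected graph takes at least
$r-1$ edges, and at least $r$ if one of the deleted edges lies on a cycle.
This extra edge pays for putting the vertex into the cover. The observation
holds for every multiway cut, so we never have to select or modify an optimal
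one. The graph is unweighted and subcubic from the start.

Some ingredients have precedents. Replacing a vertex by a cycle that follows
the embedding is a standard way to lower degrees; see for
example~\cite{GJ77}. Our observation is a relative of the fact, used
in~\cite{DJPSY94,JMPPSL24}, that a minimum multiway cut never contains
exactly one edge of a cycle. The two pentagons that we place between the
cycles of adjacent vertices are modelled on Poljak's double subdivision of
an edge~\cite{Po74}.

We claim no new ideas for the node versions. Theorem~\ref{thm:node} is
obtained by a variant of the line graph reduction of~\cite{JMPPSL24}. The
argument for Theorem~\ref{thm:del} is the one given there, and we include it
for completeness.

\subsection{Consequences}

The classifications in~\cite{JMPPSL24} use only the statements of the three
theorems, so they can equally be based on the proofs below. We note two
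further consequences.

Suppose that all terminals have degree at most~$1$. A connected component
with $r\ge1$ terminals must lose at least $r-1$ edges, and it suffices to
delete the edges at all but one of its terminals. With
Theorem~\ref{thm:edge}, this gives a dichotomy in the degree of the terminals.

\begin{corollary}
Let $d\ge1$. On planar subcubic graphs whose terminals have degree at
most~$d$, \textsc{Edge Multiway Cut} is in \textsf{P} for $d=1$ and is
\NP-complete for $d\ge2$.
\end{corollary}

\noindent
Claims~\ref{clm:upper} and~\ref{clm:lower} below do not use planarity. Apply
them to an arbitrary subcubic graph with $m$ edges and vertex cover
number~$\tau$, ordering the neighbours of each vertex in any way. As
$m\le3\tau$, an edge multiway cut within a factor $1+\varepsilon$ of the
optimum yields a vertex cover of size at most
$(1+\varepsilon)(4m+\tau)-4m\le(1+13\varepsilon)\tau$. Finding a minimum
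vertex cover of a subcubic graph is \textsf{APX}-hard~\cite{AK00}, so we
obtain the following.

\begin{corollary}
Unless $\textsf{P}=\NP$, there is no polynomial-time approximation scheme for
minimum edge multiway cut on (not necessarily planar) subcubic graphs, even
if every terminal has degree~$2$.
\end{corollary}

\section{The Proof of Theorem~\ref{thm:edge}}\label{s:edge}

A \emph{vertex cover} of a graph is a set of vertices that contains an end of
every edge. Our starting point is the following problem.

\problem{Vertex Cover}
{A graph $H$ and an integer $\ell$.}
{Does $H$ have a vertex cover with at most $\ell$ vertices?}

\noindent
Garey and Johnson~\cite{GJ77} proved that \textsc{Vertex Cover} is
\NP-complete on planar subcubic graphs. In this section we do not need the
bound on the degree.

\edgethm*

\begin{proof}
A proposed cut can be checked in polynomial time, so the problem is in \NP.
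Let $(H,\ell)$ be an instance of \textsc{Vertex Cover}, where $H$ is planar
and has $m$ edges. Discard any isolated vertices and fix a plane embedding
of~$H$. We write $d(u)$ for the degree of a vertex $u$ in~$H$.

We build a graph $G$ with terminal set $T$; see Figure~\ref{fig:gadget}. For
every vertex $u$ of $H$, create a terminal~$t_u$. For every \emph{ordered}
pair $(u,v)$ of adjacent vertices, create a terminal $t_{uv}$ and three
non-terminals $a_{uv}$, $b_{uv}$ and~$c_{uv}$. The edges are as follows.
\begin{itemize}
\item For every vertex $u$, with neighbours $v_1,\dots,v_d$ in clockwise
order, add the cycle
\[
t_u,\ a_{uv_1},\ b_{uv_1},\ a_{uv_2},\ b_{uv_2},\ \dots,\
a_{uv_d},\ b_{uv_d},\ t_u .
\]
We call it the \emph{ring} of $u$.
\item For every vertex $u$ and every neighbour $v$ of $u$, add two
\emph{legs} of~$u$. The \emph{long leg} is the path $a_{uv}c_{uv}t_{uv}$, and
the \emph{short leg} is the edge $b_{uv}t_{vu}$.
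\item For every edge $uv$, add the edge $c_{uv}c_{vu}$, called the
\emph{rung} of $uv$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  v/.style={circle,fill=black,inner sep=1.7pt},
  t/.style={rectangle,fill=red,inner sep=3.2pt},
  gu/.style={blue,very thick},
  gv/.style={orange,very thick}]
\node[t,label=left:$t_u$]      (tu)  at (-2.2,0) {};
\node[v,label=above:$a_{uv}$]  (auv) at (0,1)    {};
\node[v,label=below:$b_{uv}$]  (buv) at (0,-1)   {};
\node[v,label=above:$c_{uv}$]  (cuv) at (3,1)    {};
\node[t,label=above:$t_{uv}$]  (tuv) at (4.5,1)  {};
\node[t,label=right:$t_v$]     (tv)  at (8.2,0)  {};
\node[v,label=below:$a_{vu}$]  (avu) at (6,-1)   {};
\node[v,label=above:$b_{vu}$]  (bvu) at (6,1)    {};
\node[v,label=below:$c_{vu}$]  (cvu) at (3,-1)   {};
\node[t,label=below:$t_{vu}$]  (tvu) at (1.5,-1) {};
\draw[gu] (tvu)--(buv)--(auv)--(cuv)--(tuv);
\draw[gu,dashed] (auv) to[out=170,in=70] (tu);
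\draw[gu,dashed] (buv) to[out=190,in=-70] (tu);
\draw[gv] (tuv)--(bvu)--(avu)--(cvu)--(tvu);
\draw[gv,dashed] (bvu) to[out=10,in=110] (tv);
\draw[gv,dashed] (avu) to[out=-10,in=-110] (tv);
\draw[thick] (cuv)--node[right]{rung}(cvu);
\node at (-1,0) {ring of $u$};
\node at (7,0)  {ring of $v$};
\end{tikzpicture}
\caption{The part of $G$ that represents an edge $uv$ of $H$. Squares are
terminals. The edges of $G_u$ are blue and those of $G_v$ are orange. Dashed
arcs stand for the rest of each ring.}
\label{fig:gadget}
\end{figure}

The construction takes polynomial time. Every terminal has degree~$2$, every
other vertex has degree~$3$, and no two terminals are adjacent. To draw $G$
in the plane, thicken each vertex of $H$ to a disc and each edge to a strip.
Draw the ring of $u$ clockwise along the boundary of its disc, with $a_{uv}$
and $b_{uv}$ at the two corners of the strip of~$uv$. As all rings run
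clockwise, one side of this strip leads from $a_{uv}$ to $b_{vu}$ and the
other from $a_{vu}$ to~$b_{uv}$. Draw the paths $a_{uv}c_{uv}t_{uv}b_{vu}$
and $a_{vu}c_{vu}t_{vu}b_{uv}$ along these sides, and the rung across the
strip. Hence $G$ is planar.

Let $G_u$ consist of the ring of $u$ and the $2d(u)$ legs of~$u$. This
subgraph is connected and contains $2d(u)+1$ terminals, namely $t_u$ and one
at the tip of each leg. Every edge of $G$ either is a rung or lies in exactly
one~$G_u$. Note also that $\sum_u 2d(u)=4m$.

\begin{claim}\label{clm:upper}
If $X$ is a vertex cover of $H$, then $(G,T)$ has an edge multiway cut of
size $4m+|X|$.
\end{claim}

\begin{claimproof}
We colour the vertices of $G$, using the terminals as colours.
\begin{itemize}
\item Every terminal is its own colour.
\item The vertices $a_{uv}$ and $b_{uv}$ get colour $t_{vu}$ if $u\in X$, and
colour $t_u$ if $u\notin X$.
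\item For each edge of $H$, choose an end $u\in X$ and let $v$ be the other
end. Both $c_{uv}$ and $c_{vu}$ get colour $t_{vu}$, which is also the colour
of~$a_{uv}$.
\end{itemize}
Let $S$ be the set of edges whose ends differ in colour. The terminals have
distinct colours, so $S$ is an edge multiway cut. No rung is in~$S$. The two
ends of a long leg differ in colour and its middle vertex agrees with one of
them, so every long leg has exactly one edge in~$S$.

If $u\notin X$, then $S$ contains all $d(u)$ short legs of $u$ and no edge of
its ring. If $u\in X$, then $S$ contains no short leg of $u$ and exactly
$d(u)+1$ edges of its ring, namely those not of the form $a_{uv}b_{uv}$.
Adding the $d(u)$ long legs, we find that $S$ has $2d(u)$ edges in $G_u$ if
$u\notin X$, and $2d(u)+1$ if $u\in X$. Hence $|S|=4m+|X|$.
\end{claimproof}

\begin{claim}\label{clm:lower}
From any edge multiway cut $S$ for $(G,T)$, we can obtain in polynomial time
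a vertex cover of $H$ of size at most $|S|-4m$.
\end{claim}

\begin{claimproof}
Let $S_u=S\cap E(G_u)$. Deleting $S_u$ splits $G_u$ into at least $2d(u)+1$
components, as it separates the terminals of~$G_u$. Each deleted edge adds at
most one component, so $|S_u|\ge2d(u)$. Call $u$ \emph{tight} if
$|S_u|=2d(u)$.

Let $u$ be tight. Then $S_u$ contains no edge of the ring: deleting such an
edge first would leave $G_u$ connected, and $2d(u)$ more deletions would be
needed. Hence the whole ring is connected to $t_u$ in $G-S$. Each of the
$2d(u)$ legs of $u$ joins the ring to another terminal, so it contains an
edge of~$S_u$. By tightness, it contains exactly one. In particular, one of
the two edges of each long leg $a_{uv}c_{uv}t_{uv}$ survives, and so
\[
c_{uv}\text{ is connected in }G-S\text{ to }t_u\text{ or to }t_{uv}.
\]
If a neighbour $v$ of $u$ is also tight, then likewise $c_{vu}$ is connected
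to $t_v$ or to~$t_{vu}$. These four terminals are distinct, so the rung
$c_{uv}c_{vu}$ is in~$S$.

We therefore get a vertex cover $X$ of $H$ by taking every vertex that is not
tight, together with one end of every edge whose rung is in~$S$. If $S$
contains $r$ rungs, then
$|X|\le\sum_u\bigl(|S_u|-2d(u)\bigr)+r=|S|-4m$.
\end{claimproof}

\noindent
By Claims~\ref{clm:upper} and~\ref{clm:lower}, $H$ has a vertex cover of size
at most $\ell$ if and only if $(G,T)$ has an edge multiway cut of size at
most $k=4m+\ell$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:node}}\label{s:node}

We modify the graph of Section~\ref{s:edge} so that deleting a vertex has the
same effect as deleting an edge.

\nodethm*

\begin{proof}
Membership in \NP\ is clear. Let $(G,T,k)$ be an instance constructed in
Section~\ref{s:edge}. Replace every non-terminal $x$, with incident edges
$e,f,g$, by a triangle $x_ex_fx_g$, and attach $e,f,g$ to $x_e,x_f,x_g$,
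respectively. The resulting graph $G^*$ is planar and subcubic.
For a set $Z$ of non-terminals of $G^*$, let
$S(Z)=\{e\in E(G) : x_e\in Z\text{ for some }x\}$. A path between two
terminals in $G^*-Z$ becomes a walk in $G-S(Z)$ when the new triangles are
contracted. Conversely, a path between two terminals in $G-S(Z)$ becomes a
path in $G^*-Z$ when we insert $x_ex_f$ between any two consecutive edges
$e,f$ that meet at a non-terminal~$x$. Thus $Z$ is a node multiway cut for
$(G^*,T)$ if and only if $S(Z)$ is an edge multiway cut for $(G,T)$.
We always have $|S(Z)|\le|Z|$. Moreover, every edge of $G$ has a non-terminal
end, so every $S\subseteq E(G)$ equals $S(Z)$ for some $Z$ with $|Z|=|S|$.
Hence the instance $(G^*,T,k)$ of \textsc{Node Multiway Cut} has the same
answer as the instance $(G,T,k)$ of \textsc{Edge Multiway Cut}.
\end{proof}

\section{The Proof of Theorem~\ref{thm:del}}\label{s:del}

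Here we follow Johnson et al.~\cite{JMPPSL24}.

\delthm*

\begin{proof}
Membership in \NP\ is again clear. Take an instance $(H,\ell)$ of
\textsc{Vertex Cover} with $H$ planar and subcubic, and declare every vertex
a terminal. A set $X\subseteq V(H)$ is then a node multiway cut exactly when
$H-X$ has no edges, that is, when $X$ is a vertex cover. So $(H,V(H),\ell)$
is an equivalent instance.
\end{proof}

\section{Conclusions}

We derived the hardness of \textsc{Edge Multiway Cut} on planar subcubic
graphs from an exact formula: the optimum of the constructed instance exceeds
the vertex cover number of the input graph by four times its number of edges.
The result extends to planar graphs in which all degrees equal~$3$. To see
this, take for each terminal a new copy of $K_4$ with one edge subdivided,
and join the terminal to the subdividing vertex. This creates no new path
between terminals. It does create bridges, however, and our method leaves the
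following question unanswered.

\begin{open}
Is \textsc{Edge Multiway Cut} \NP-complete on $3$-connected planar graphs in
which every vertex has degree~$3$?
\end{open}

\end{document}
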